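\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\x}{{\bf x}}
\newcommand{\one}{{\bf 1}}
\newcommand{\MH}{\mathcal{M}^H}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\pto}{\xrightarrow{p}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Inference with Dyadic Data: Sharp Conditions for the Dyadic-Robust $t$-Statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the usual large-sample justification of dyadic-robust inference in the linear model applies. Observations on disjoint sets of units are independent, but the data need not be exchangeable or identically distributed. Under regularity conditions, an OLS coefficient is asymptotically normal and its dyadic-robust variance estimator is consistent \emph{if and only if} two quantities are negligible: the largest total score of a unit, and the spectral norm of the matrix of scores. We also give a sufficient condition in terms of moments and degrees alone, and show that its threshold is sharp on every configuration in which no unit is involved in a positive share of the observations. For bounded data on a dense configuration, the $t$-statistic is asymptotically normal for every variance growth exponent $r>0$. Earlier results required $r>1/2$, and the conclusion can fail at $r=0$.
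\end{abstract}

\noindent KEYWORDS: Dyadic Data, Two-Way Clustering, Dissociated Arrays, $t$-Test, Robust Variance Estimators.

\noindent JEL classification codes: C12, C21.

\section{Introduction}

A robust standard error is meant to spare the researcher from modeling the dependence in the data. How far it does so depends on the conditions under which the resulting $t$-statistic is approximately normal. For independent observations or independent clusters these conditions are well understood \citep[see][]{HL}, because both the estimator and its standard error are built from sums of independent terms. Overlapping clusters offer no such decomposition.

Dyadic data are the leading example. Each observation concerns a pair of units, such as two trading countries, and observations with a common unit may be arbitrarily dependent. The variance estimator for this setting is due to \citet{FG}, and \citet{ASA} studied its consistency. \citet[Theorem 3.1]{TM} proved that the associated $t$-statistic is asymptotically normal for bounded, identically distributed data in two cases. In the first, each unit belongs to a bounded number of dyads. In the second, each of the $G$ units is linked to a positive fraction of the others, and the variance of the sum of the $N$ scores grows like $NG^r$ with $r>1/2$. He showed that OLS is asymptotically normal for all $r>0$, but left open whether its variance can be consistently estimated when $r\le 1/2$.

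We answer this question as part of two more general results, stated together in Theorem \ref{thm:main}. The first concerns scores with $p>2$ bounded moments on an arbitrary configuration. Unless negative correlation makes the variance unusually small, it suffices that the standard deviation of the sum of the scores dominate the $\ell^p$ norm of the degrees of the units. This threshold cannot be lowered. For bounded data on a dense configuration it gives $r>0$, and we also find the sharp condition for bounded data when the variance is small. The second result is a characterization. Under regularity conditions that hold in both cases above, including at $r=0$, normality of the estimator and consistency of its standard error hold together exactly when the row sums and the spectral norm of the matrix of scores are negligible. It follows that, when no unit has non-negligible variance, consistency of the standard error \emph{implies} normality. This is a dyadic counterpart of Raikov's theorem for independent summands \citep[see][]{GK}.

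The closest results without exchangeability are those of \citet{HJ} and \citet{Yap}. \citet{HJ} allow general configurations and heterogeneous convergence rates. They assume bounded data, and their variance condition again amounts to $r>1/2$ in the dense case. \citet{Yap} treats heterogeneous two-way clustering, with a somewhat weaker independence requirement than ours, and needs the variance to be of the largest possible order, which corresponds to $r=1$. Both variance conditions imply the case $p=4$ of ours. More is known for exchangeable arrays, which have a latent-variable representation. \citet{Menzel} showed that interactions between latent variables can produce non-Gaussian limits, and \citet{CS} gave conditions for Gaussian limits in triangular arrays. \citet{LeMinh} obtains normality and consistency from a spectral condition on the latent interaction, and proves necessity under an additional compactness assumption. \citet{DDG} and \citet{HLSW} construct alternative procedures that remain valid in non-Gaussian cases. The idea that a spectral quantity governs the degenerate case comes from this literature. We use neither latent variables nor compactness, and our condition is stated in terms of the scores themselves.

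Section 2 introduces the model and our conditions. Section 3 states the results, Section 4 gives designs showing that they are sharp, and Section 5 concludes. Proofs are in the appendix.

\section{Setup of the Model and Asymptotic Frameworks}

\subsection{The Model}

There are $G$ units and $N$ observations. Observation $n$ belongs to a nonrandom pair $\psi(n)$ of distinct units. A pair may carry no observation or several. Directed flows and dyadic panels are therefore included, as is two-way clustering, where the units are the rows and the columns. The configuration $\psi$ and the law of the data may change with $N$, and limits are taken as $N\to\infty$. Let $M_g$ be the number of observations involving unit $g$, and put
$$\MH=\max_g M_g,\qquad D_p=\Big(\sum_g M_g^p\Big)^{1/p},\qquad D_\infty=\MH.$$
We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. The model is
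$$y_n=\beta'\x_n+u_n,$$
where $\x_n$ has fixed dimension $K$. Let $H=N^{-1}\sum_nE[\x_n\x_n']$.

\begin{assumption}\label{ass:dep}
For any disjoint sets of units $A$ and $A'$, the families $\{(\x_n,u_n):\psi(n)\subseteq A\}$ and $\{(\x_n,u_n):\psi(n)\subseteq A'\}$ are independent.
\end{assumption}

\begin{assumption}\label{ass:mom}
There are fixed $p\in(2,\infty]$ and $C_0<\infty$ such that, for all $n$ and $N$, $E[\x_nu_n]=0$, the $L^p$ norm of $\|\x_nu_n\|$ is at most $C_0$, $E\|\x_n\|^4\le C_0$, and $\lambda_{\min}(H)\ge1/C_0$.
\end{assumption}

Assumption \ref{ass:dep} is the dependence assumption of \citet{TM} without identical distributions. Bounded data correspond to $p=\infty$.

Let $\hat\beta$ be the OLS estimator, $\hat u_n$ the residuals, and $\hat H=N^{-1}\sum_n\x_n\x_n'$. Let $\one_{n,m}$ indicate that $\psi(n)$ and $\psi(m)$ intersect, and let $\Omega=\Var(\sum_n\x_nu_n)$. The asymptotic variance and its dyadic-robust estimator are
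$$V=\frac1{N^2}H^{-1}\Omega H^{-1},\qquad
\hat V=\frac1{N^2}\hat H^{-1}\Big(\sum_{n,m}\one_{n,m}\hat u_n\hat u_m\x_n\x_m'\Big)\hat H^{-1}.$$
We fix a coordinate $k$ with $V_{kk}>0$ and study
$$T_k=\frac{\hat\beta_k-\beta_k}{\sqrt{\hat V_{kk}}},$$
with the convention that $T_k=0$ if $\hat H$ is singular or $\hat V_{kk}\le0$.

\subsection{A Key Condition}

Let $e_k$ be the $k$th coordinate vector. The score for $\beta_k$ is $\xi_n=e_k'H^{-1}\x_nu_n$. Collect the scores in the $G\times G$ matrix $W$ with entries
$$W_{gh}=\sum_{n:\,\psi(n)=\{g,h\}}\xi_n .$$
We call a random matrix \emph{dissociated} if it is symmetric with zero diagonal, its entries are centered and square integrable, and its principal submatrices on disjoint sets of units are independent. The score matrix is dissociated. For any dissociated matrix, with $\one$ the vector of ones, define
\begin{gather*}
s=W\one,\qquad S=\sum_{g<h}W_{gh},\qquad Q=\sum_g s_g^2,\qquad R=\sum_{g<h}W_{gh}^2,\\
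\sigma^2=\Var(S),\qquad \tau^2=E[R],\qquad \tilde\sigma^2=Q-R,\qquad \rho=\max\big\{\max_g|s_g|,\ \|W\|\big\}.
\end{gather*}
Entries on disjoint pairs are uncorrelated, so
\begin{equation}\label{eq:mean}
E[\tilde\sigma^2]=\sigma^2,\qquad E[Q]=\sigma^2+\tau^2 .
\end{equation}
For the score matrix, $\sigma^2=N^2V_{kk}$, and $\tilde\sigma^2=\sum_{n,m}\one_{n,m}\xi_n\xi_m$ is the infeasible version of $N^2\hat V_{kk}$. The number $\tau^2$ is the variance that $S$ would have if distinct pairs were uncorrelated.

\begin{condition}\label{cond:key}
$E[\rho^2]/\sigma^2\to0$.
\end{condition}

The requirement on $\max_g|s_g|$ says that no unit dominates, as in one-way clustering. The requirement on $\|W\|$ excludes a dominant low-rank pattern in the scores, such as $W_{gh}=\alpha_g\alpha_h$.

\subsection{Asymptotic Frameworks}

Our first framework compares $\sigma$ with the degrees and does not otherwise restrict the configuration.

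\begin{assumption}[F1]
At least one of the following holds:
$$\text{(a)}\quad \frac{D_p(\sigma+\tau)}{\sigma^2}\to0;\qquad\qquad \text{(b)}\quad p\le4\ \text{ and }\ \frac{D_p}{\sigma}\to0 .$$
\end{assumption}

When $\tau=O(\sigma)$, F1 simply says that $D_p/\sigma\to0$. Our second framework consists of the regularity conditions under which we show Condition \ref{cond:key} to be necessary and sufficient.

\begin{assumption}[F2]
There are constants $\bar m$ and $c>0$ such that no pair carries more than $\bar m$ observations and $\sigma^2\ge cN$. Moreover, $\MH/N\to0$ and $(\MH/N)\tr\Omega=o(\sigma^2)$.
\end{assumption}

The last requirement limits how much faster $\hat\beta_k$ may converge than the other coefficients. It is automatic if $\tr\Omega=O(\sigma^2)$. \citet{TM} assumes one observation per dyad and either that $\MH$ is bounded and $\Omega/N$ has a positive definite limit, or that $\min_gM_g\ge cG$ and $\Omega/(NG^r)$ has a positive definite limit for some $r\in[0,1]$. F2 holds in all of these cases, including $r=0$.

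\section{Asymptotic Properties of $T_k$}

We first study $S$ and $\tilde\sigma^2$, and then show that the estimation of $\beta$ and $H$ can be ignored.

\subsection{Asymptotic Normality}

\begin{proposition}\label{prop:clt}
We have $S/\sigma\dto N(0,1)$ in each of the following cases:
\begin{itemize}
\item[(a)] $W$ is any sequence of dissociated matrices satisfying $\tau=O(\sigma)$ and Condition \ref{cond:key};
\item[(b)] $W$ is the score matrix, and Assumptions \ref{ass:dep}, \ref{ass:mom} and F1 hold.
\end{itemize}
\end{proposition}

Part (a) uses only second moments. Part (b) follows the cumulant and truncation method of \citet{Janson}, with a bound on the cumulants in which the variance takes the place of the number of observations.

\subsection{Consistency of $\hat V$}

The restriction $r>1/2$ arises from counting the nonzero terms in $\Var(\tilde\sigma^2)$. That count ignores cancellation among the terms, and we use a different argument. Split the units into two halves at random. If $\rho$ is small, then $Q$ and $R$ can be recovered accurately from the observations within either half. Given the split, the two halves are independent. Two independent random variables can be close to each other only if both are nearly constant. This gives the following finite-sample inequality.

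\begin{proposition}\label{prop:var}
Let $W$ be dissociated, and put $\Theta=\big(\sum_gs_g^4+\|Ws\|^2+\tr W^4\big)^{1/2}$. Then
$$E|\tilde\sigma^2-\sigma^2|\le 37\,E[\Theta]\le 53\,\big(E[\rho^2]\big)^{1/2}(\sigma^2+2\tau^2)^{1/2}.$$
Moreover, $E|\tilde\sigma^2/\sigma^2-1|\to0$ in both cases of Proposition \ref{prop:clt}.
\end{proposition}

Random selection of indices is a standard device for decoupling quadratic forms \citep[Section 6.1]{Ver}, and the independence of blocks on disjoint units underlies the conservative test of \citet{LeMinh}. Here the split is used only in the proofs. It also yields a converse.

\begin{proposition}\label{prop:conv}
Let $W$ be a sequence of dissociated matrices with $\tau=O(\sigma)$ and $E[\max_g\sum_hW_{gh}^2]=o(\sigma^2)$. Suppose that $\tilde\sigma^2/\sigma^2\pto1$. If either $S/\sigma\dto N(0,1)$ or $\max_gE[s_g^2]/\sigma^2\to0$, then Condition \ref{cond:key} holds.
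\end{proposition}

The next result connects these statements to the regression.

\begin{proposition}\label{prop:lin}
Under Assumptions \ref{ass:dep}, \ref{ass:mom}, and either F1 or F2,
$$N(\hat\beta_k-\beta_k)=S+o_P(\sigma),\qquad N^2\hat V_{kk}=\tilde\sigma^2+o_P(\sigma^2).$$
\end{proposition}

\subsection{Asymptotic Normality of $T_k$}

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:dep} and \ref{ass:mom} hold, and consider the statement
\begin{equation}\label{eq:valid}
\frac{\hat\beta_k-\beta_k}{\sqrt{V_{kk}}}\dto N(0,1)\qquad\text{and}\qquad\frac{\hat V_{kk}}{V_{kk}}\pto1 .
\end{equation}
\begin{itemize}
\item[(A)] Under F1, \eqref{eq:valid} holds.
\item[(B)] Under F2, the following are equivalent:
\begin{itemize}
\item[(i)] Condition \ref{cond:key} holds;
\item[(ii)] \eqref{eq:valid} holds;
\item[(iii)] $\hat V_{kk}/V_{kk}\pto1$ and $\max_gE[s_g^2]/\sigma^2\to0$.
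\end{itemize}
\end{itemize}
Whenever \eqref{eq:valid} holds, $T_k\dto N(0,1)$.
\end{theorem}

\begin{corollary}\label{cor:main}
Suppose that Assumptions \ref{ass:dep} and \ref{ass:mom} hold and that the number of observations per pair is bounded. Then $T_k\dto N(0,1)$ if either
\begin{itemize}
\item[(a)] $\sigma^2/G^{2+2/p}\to\infty$, or
\item[(b)] $p=\infty$ and $\sigma^2/\big(\MH(\MH+\sqrt N)\big)\to\infty$.
\end{itemize}
In particular, if $\sigma^2\asymp NG^r$ and $N\asymp G^2$, it suffices that $r>2/p$. For bounded data it suffices that $r>0$.
\end{corollary}

\begin{remark}
\citet{HJ} require bounded data and $N(\MH)^3/\lambda_{\min}(\Omega)^2\to0$. \citet{Yap} requires fourth moments, $(\MH)^2/\lambda_{\min}(\Omega)\to0$ and $D_2^2=O(\lambda_{\min}(\Omega))$. Since
$$D_4^4\le(\MH)^2D_2^2\le2N(\MH)^3\qquad\text{and}\qquad\lambda_{\min}(\Omega)=O(\sigma^2),$$
either set of conditions implies F1(b) with $p=4$. For bounded data with boundedly many observations per pair, Corollary \ref{cor:main} lowers the variance threshold from $(\MH)^{3/2}\sqrt N$ to $\MH(\MH+\sqrt N)$. On a dense configuration this is a reduction from $G^{5/2}$ to $G^2$. F1 also involves only the variance in the direction of interest, so $\Omega$ may be singular.
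\end{remark}

\begin{remark}
The proofs are unchanged if $e_k$ is replaced by any nonrandom sequence of unit vectors. Let $\mathsf R$ be a $K\times q$ matrix with $\mathsf R'V\mathsf R$ positive definite, and suppose that \eqref{eq:valid} holds for every such sequence in its column space. Taking directions $\mathsf R(\mathsf R'V\mathsf R)^{-1/2}z$ for fixed $z$, the Cram\'er--Wold device and polarization show that the Wald statistic for $\mathsf R'\beta$ has a $\chi^2_q$ limit.
\end{remark}

\begin{remark}
Condition \ref{cond:key} has a sample analogue. Let $\hat\rho$ be $\rho$ computed from the estimated scores $e_k'\hat H^{-1}\x_n\hat u_n$. Under F2, the proof of Proposition \ref{prop:lin} gives $\hat\rho=\rho+o_P(\sigma)$ and $N^2\hat V_{kk}=O_P(\sigma^2)$. Hence Condition \ref{cond:key} implies $\hat\rho^2/(N^2\hat V_{kk})\pto0$, and the converse holds if $\rho^2/\sigma^2$ is uniformly integrable.
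\end{remark}

\section{Designs at the Boundary}

Throughout this section $\x_n=1$, so that $\xi_n=u_n$, and we write $T$ for $T_1$. A \emph{sign} is a random variable equal to $\pm1$ with equal probabilities.

\subsection{Sharpness of F1}

The threshold $D_p$ is the right one for each configuration separately.

\begin{proposition}\label{prop:sharp1}
Fix $p\in(2,\infty]$ and any sequence of configurations with $\MH/N\to0$. There are errors satisfying Assumptions \ref{ass:dep} and \ref{ass:mom}, with $\tau\le\sigma$ and $\sigma^2=D_p^2/2$, such that
$$\liminf P\big(\big||T|-1\big|<\delta\big)\ge1/4\qquad\text{for every }\delta>0.$$
\end{proposition}

The construction uses rare, large unit shocks, which also produce the Poisson limits noted by \citet{HLSW} for two-way arrays. On the complete configuration it has $r=2/p$. Thus the earlier threshold $r>1/2$ is exactly the one appropriate to four moments. For bounded data, the term $\tau$ in F1(a) cannot be removed either.

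\begin{proposition}\label{prop:sharp2}
For any sequence of even integers $M\ge2$, there are designs with $\MH=M$, at most one observation per pair and $|u_n|=1$, satisfying Assumptions \ref{ass:dep} and \ref{ass:mom}, such that
$$\MH/\sigma\to0,\qquad \sigma^2\sim\MH\tau=\MH\sqrt N,\qquad \liminf P(\hat V<0)>0 .$$
\end{proposition}

Together, the two propositions show that both terms in Corollary \ref{cor:main}(b) are needed.

\subsection{Designs with Variance of Order $N$}

When $r=0$, the size of the variance does not decide the matter, but Theorem \ref{thm:main}(B) does. F2 holds in each of the following examples.

\emph{Independent errors.} Take any configuration with $\MH=o(N)$ and boundedly many observations per pair. Let the errors be independent, with unit variances and bounded fourth moments. Then
$$E[\rho^4]\le\sum_gE[s_g^4]+E[\tr W^4]=O(D_2^2)=o(N^2),$$
so Condition \ref{cond:key} holds. On the complete configuration this case lies outside F1.

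\emph{Products.} Following \citet{Menzel}, take the complete configuration and $W_{gh}=\alpha_g\alpha_h$ with independent signs $\alpha_g$. Here $\sigma^2=N$ and $\|W\|=G-1$, so Condition \ref{cond:key} fails. Since $s_g=\alpha_g\sum_h\alpha_h-1$ and $R=N$, we get $\hat V/V\dto2Z^2-1$ with $Z$ standard normal. The estimator is negative with limiting probability about $0.52$, although the data are bounded and identically distributed.

\emph{Two groups.} On the complete configuration with $G$ even, let $W_{gh}=w_gw_h(\alpha_g+\alpha_h)+\varepsilon_{gh}$. The $w_g=\pm1$ are nonrandom and sum to zero, and the $\alpha_g$ and $\varepsilon_{gh}$ are independent signs. This is an intercept-only version of the $r=0$ design simulated by \citet{TM}. Now $S=\sum_{g<h}\varepsilon_{gh}-\sum_g\alpha_g$ is asymptotically normal, $\sigma^2=N+G$, and $E[s_g^2]=O(G)$. With $z_g=w_g\alpha_g$, however,
$$E\|W\|\ge E[z'Ww]/G=G-1.$$
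So $\hat V$ is inconsistent by Theorem \ref{thm:main}(B), even though $\hat\beta$ is asymptotically normal. By contrast, Corollary \ref{cor:main} shows that the under-coverage reported in that paper for $r=1/4$ disappears as $G\to\infty$.

\begin{remark}\label{rem:alone}
Normality of $T$ alone does not imply Condition \ref{cond:key}. Take $\sqrt N\ll\MH\ll N$ and independent signs as errors. With probability $N/(\MH)^2$, add one further sign to all the errors of a unit of degree $\MH$. This event is asymptotically never observed, so $T\dto N(0,1)$. But it doubles the variance, so $\hat V/V\pto1/2$.
\end{remark}

\section{Conclusion}

Under F2, the two limit statements that justify dyadic-robust inference hold exactly when the score matrix has negligible row sums and negligible spectral norm. F1 gives a sharp sufficient condition in terms of moments and degrees. For bounded data on a dense configuration, it covers all $r>0$.

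Some questions remain open. We characterize \eqref{eq:valid} and not the normality of $T_k$ alone, and Remark \ref{rem:alone} shows that the two differ. Our converse requires $\tau=O(\sigma)$; when $\tau/\sigma\to\infty$ we have only a sufficient condition and its worst-case sharpness for bounded data. Finally, it would be useful to know whether the procedures that remain valid for exchangeable data with non-Gaussian limits have analogues under Assumption \ref{ass:dep} alone.

\appendix
\section{Appendix}

\subsection{Proofs of the Results in Section 3}

The letter $C$ denotes constants that do not depend on $N$. For a dissociated matrix, put $v_g=\sum_hW_{gh}^2$ and $L_g=\sum_h|W_{gh}|$. We use without comment the bounds
$$v_g\le\|W\|^2,\qquad \sum_gv_g=2R,\qquad \sum_gv_g^2\le\tr W^4,\qquad \rho^2\le Q+2R,\qquad \rho\le\max_gL_g .$$
If $c_{gh}$ are nonrandom symmetric weights, then $(c_{gh}W_{gh})$ is again dissociated, so \eqref{eq:mean} gives
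\begin{equation}\label{eq:weights}
E\Big(\sum_{g<h}c_{gh}W_{gh}\Big)^2\le E\sum_g\Big(\sum_hc_{gh}W_{gh}\Big)^2 .
\end{equation}
Under Assumption \ref{ass:mom} the scores have $L^p$ norm at most $B=C_0^2$, and so $L_g$ has $L^p$ norm at most $BM_g$. We write $\epsilon$ for a vector of $G$ independent signs, independent of everything else, and $E_\epsilon$ for expectation over $\epsilon$ alone.

We prove Proposition \ref{prop:var} first, since the other proofs use it. We need the following weighted form of an inequality of \citet{Sid}.

\begin{lemma}\label{lem:tree}
Let $Y$ be a nonnegative symmetric $G\times G$ matrix with row sums $l_g$. Let $\Gamma$ be a connected multigraph with $\ell\ge2$ edges and no loops. Then
$$\sum_\phi\ \prod_{ij\in\Gamma}Y_{\phi(i)\phi(j)}\le\sum_gl_g^\ell,$$
where $\phi$ runs over all maps from the vertices of $\Gamma$ to $\{1,\dots,G\}$ and the product is over edges.
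\end{lemma}

\begin{proof}
Discard the zero rows of $Y$. Choose a spanning tree $\mathcal T$ of $\Gamma$, with degrees $d_i$, and set
$$\mu(\phi)=\prod_{ij\in\mathcal T}Y_{\phi(i)\phi(j)}\prod_il_{\phi(i)}^{1-d_i}.$$
Summing out leaves one at a time shows that $\sum_{\phi:\phi(i)=g}\mu(\phi)=l_g$ for every vertex $i$. Bound the factor of each edge outside $\mathcal T$ by the row sum at one of its endpoints. The summand in the lemma is then at most $\mu(\phi)\prod_il_{\phi(i)}^{n_i}$, with integers $n_i\ge0$ summing to $\ell-1$. Now use $\prod_il_{\phi(i)}^{n_i}\le\sum_i\frac{n_i}{\ell-1}l_{\phi(i)}^{\ell-1}$ and sum over $\phi$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:var}}
\begin{proof}
Suppose that $F$ is an integrable function of $W$, and that $F_+$ and $F_-$ are integrable and conditionally independent given $\epsilon$. Jensen's inequality gives $E|F_+-E[F_-|\epsilon]|\le E|F_+-F_-|$. Also $E|E[F_-|\epsilon]-EF|\le E|F_--F|$, because $F$ is independent of $\epsilon$. The triangle inequality therefore yields
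\begin{equation}\label{eq:split}
E|F-EF|\le2E|F-F_+|+2E|F-F_-| .
\end{equation}
Define
$$Q_\pm=\sum_g(1\pm\epsilon_g)\big(s_g\pm(W\epsilon)_g\big)^2,\qquad R_\pm=\sum_{g<h}(1\pm\epsilon_g)(1\pm\epsilon_h)W_{gh}^2 .$$
Since $s\pm W\epsilon=W(\one\pm\epsilon)$, the pair $(Q_\pm,R_\pm)$ involves only the submatrix on $\{g:\epsilon_g=\pm1\}$. The two pairs are thus conditionally independent given $\epsilon$. They have the same conditional law given $W$.

We have $R_+=R+\sum_g\epsilon_gv_g+\sum_{g<h}\epsilon_g\epsilon_hW_{gh}^2$, so $E_\epsilon(R_+-R)^2\le\frac32\sum_gv_g^2$. By \eqref{eq:split},
\begin{equation}\label{eq:R}
E|R-ER|\le5\,E\Big(\sum_gv_g^2\Big)^{1/2}\le5E[\Theta].
\end{equation}

Next let $y=s+W\epsilon$, so that $Q_+=\|y\|^2+\sum_g\epsilon_gy_g^2$. The first term is $Q+2s'W\epsilon+\epsilon'W^2\epsilon$. Given $W$, it has mean $Q+2R$ and variance at most $4\|Ws\|^2+2\tr W^4\le4\Theta^2$. For the second term, note that
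$$E_\epsilon y_g^4\le s_g^4+6s_g^2v_g+3v_g^2\le4s_g^4+6v_g^2 .$$
For $g\ne h$, the variable $y_g$ does not involve $\epsilon_g$ and involves $\epsilon_h$ only through $W_{gh}\epsilon_h$. Extracting the coefficient of $\epsilon_g\epsilon_h$ in $y_g^2y_h^2$ gives
$$E_\epsilon[\epsilon_g\epsilon_hy_g^2y_h^2]=4W_{gh}^2\big(s_gs_h+(W^2)_{gh}\big)\le2W_{gh}^2(s_g^2+v_g+s_h^2+v_h).$$
These terms sum to at most $4\sum_gv_g(s_g^2+v_g)\le2\sum_gs_g^4+6\sum_gv_g^2$. Hence
\begin{equation}\label{eq:diag}
E_\epsilon\Big(\sum_g\epsilon_gy_g^2\Big)^2\le6\sum_gs_g^4+12\sum_gv_g^2\le12\Theta^2 .
\end{equation}
It follows that $E|Q_\pm-(Q+2R)|\le(2+\sqrt{12})E[\Theta]$, and \eqref{eq:split} gives
\begin{equation}\label{eq:Q}
E|Q+2R-E[Q+2R]|\le22E[\Theta].
\end{equation}
Since $\tilde\sigma^2=(Q+2R)-3R$, the first inequality of the proposition follows. The second follows from $\Theta^2\le2\rho^2(Q+R)$ and the Cauchy--Schwarz inequality. This also gives consistency in case (a) of Proposition \ref{prop:clt}.

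For the score matrix, $E[\rho^2]\le E[\max_gL_g^2]\le B^2D_p^2$, which gives consistency under F1(a). Finally, apply Lemma \ref{lem:tree} to the matrix $(|W_{gh}|)$ and to the star, the path and the cycle with four edges. This shows that $\Theta^2\le3\sum_gL_g^4$. For $p\le4$ we get
$$E[\Theta]\le\sqrt3\,E\Big(\sum_gL_g^p\Big)^{2/p}\le\sqrt3B^2D_p^2,$$
which gives consistency under F1(b).
\end{proof}

The next lemma is a form of the classical central limit theorem for quadratic forms \citep[see][]{dJ}. We include a short proof by Stein's method.

\begin{lemma}\label{lem:rad}
Let $b$ be a nonrandom vector and $Y$ a nonrandom symmetric matrix with zero diagonal. Put $F=b'\epsilon+\frac12\epsilon'Y\epsilon$ and $\nu=\|b\|^2+\frac12\|Y\|_F^2$. Then, for an absolute constant $C$,
$$|Ee^{iF}-e^{-\nu/2}|\le C(1+\nu)\big(\max_g|b_g|+\|Y\|\big).$$
\end{lemma}

\begin{proof}
Let $f_g=b_g+(Y\epsilon)_g$ and $\bar f_g=b_g+\frac12(Y\epsilon)_g$. Neither involves $\epsilon_g$. We have $F=\sum_g\epsilon_g\bar f_g$, and reversing $\epsilon_g$ changes $F$ to $F-2\epsilon_gf_g$. For $t\in[0,1]$, therefore,
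\begin{align*}
E[Fe^{itF}]&=\tfrac12\sum_gE\big[\epsilon_g\bar f_ge^{itF}(1-e^{-2it\epsilon_gf_g})\big]\\
&=it\,E\Big[e^{itF}\sum_gf_g\bar f_g\Big]+O\Big(\sum_gE[|\bar f_g|f_g^2]\Big).
\end{align*}
The remainder is at most $C\sum_g(b_g^2+(Y^2)_{gg})^{3/2}\le C\nu(\max_g|b_g|+\|Y\|)$. The sum
$$\sum_gf_g\bar f_g=\|b\|^2+\tfrac32b'Y\epsilon+\tfrac12\epsilon'Y^2\epsilon$$
has mean $\nu$ and variance at most $C\|Y\|^2\nu$. So for $\varphi(t)=Ee^{itF}$, the quantity $|\varphi'(t)+t\nu\varphi(t)|$ satisfies the stated bound on $[0,1]$. Integrating the derivative of $\varphi(t)e^{\nu t^2/2}$ completes the proof.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:clt}(a)}
\begin{proof}
Normalize $\sigma=1$. By tightness, it suffices to consider a subsequence along which $\tau\to\tau_0$ and $S$ converges in law, with limiting characteristic function $\varphi$. By \eqref{eq:R} and \eqref{eq:Q}, $R\pto\tau_0^2$ and $Q\pto1+\tau_0^2$.

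Let $W^\circ$ be an independent copy of $W$, and mark the quantities computed from it in the same way. Applying \eqref{eq:weights} conditionally on $W^\circ$, with weights $s^\circ_g+s^\circ_h$ and then $W^\circ_{gh}$, gives
\begin{align*}
E(s's^\circ)^2&\le E\sum_g\big(s_g^\circ s_g+(Ws^\circ)_g\big)^2\le4E[Q]E[\rho^2]\to0,\\
E\Big(\sum_{g<h}W_{gh}W^\circ_{gh}\Big)^2&\le E\sum_gv_gv_g^\circ\le2\tau^2E[\rho^2]\to0 .
\end{align*}
Consequently $\|s-s^\circ\|^2+\frac12\|W+W^\circ\|_F^2\pto2+4\tau_0^2$.

Put $U_\pm=\frac12(\one\pm\epsilon)'W(\one\pm\epsilon)=S\pm s'\epsilon+\frac12\epsilon'W\epsilon$. These are conditionally independent given $\epsilon$, so $U_++U_-$ has the same law as $U_++U_-^\circ$. That is,
$$2S+\epsilon'W\epsilon\ \overset{d}{=}\ S+S^\circ+(s-s^\circ)'\epsilon+\tfrac12\epsilon'(W+W^\circ)\epsilon .$$
Take characteristic functions and apply Lemma \ref{lem:rad} conditionally on $(W,W^\circ)$. By bounded convergence,
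$$\varphi(2t)e^{-2t^2\tau_0^2}=\varphi(t)^2e^{-t^2(1+2\tau_0^2)} .$$
Thus $\chi(t)=\varphi(t)e^{t^2/2}$ satisfies $\chi(2t)=\chi(t)^2$. Since $ES=0$ and $ES^2=1$, we have $|\varphi(t)-1|\le t^2/2$. Hence
$$\chi(t)=\chi(2^{-j}t)^{2^j}=\big(1+O(4^{-j})\big)^{2^j}\to1\qquad\text{as }j\to\infty,$$
and $\varphi(t)=e^{-t^2/2}$.
\end{proof}

For part (b) we use the following result, in which $\kappa_\ell$ denotes the $\ell$th cumulant.

\begin{theorem}[\citealp{Janson}, Theorem 1]\label{thm:janson}
Let $X_N$ be random variables with finite moments of all orders. Suppose that $\kappa_1(X_N)\to0$, $\kappa_2(X_N)\to1$, and, for some $\ell_0\ge3$, $\kappa_\ell(X_N)\to0$ for every $\ell\ge\ell_0$. Then $X_N\dto N(0,1)$.
\end{theorem}

\begin{lemma}\label{lem:cum}
Let $W$ be dissociated with $\max_gL_g\le b$ almost surely. For $\ell\ge3$ there is a constant $C_\ell$, depending only on $\ell$, such that
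$$|\kappa_\ell(S)|\le C_\ell\min\Big\{b^{\ell-2}(\sigma^2+\tau^2),\ \sum_gE[L_g^\ell]\Big\}.$$
\end{lemma}

\begin{proof}
By multilinearity, $\kappa_\ell(S)=2^{-\ell}\sum\kappa(W_{g_1h_1},\dots,W_{g_\ell h_\ell})$, where the sum is over all $2\ell$ indices. A term vanishes unless its $\ell$ edges form a connected multigraph. Group the terms according to the partition of the $2\ell$ positions into classes of equal indices. By M\"obius inversion, the sum with a given exact pattern of equalities is an integer combination of sums in which that pattern, or a coarser one, is imposed but the indices are otherwise free. Merging vertices preserves connectedness.

Now expand each joint cumulant in products of moments, and write each product as a single expectation using independent copies of $W$. This expresses $\kappa_\ell(S)$ as a linear combination, depending only on $\ell$, of the expectations of sums
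$$I=\sum_\phi\prod_{e\in\Gamma}W^{(e)}_{\phi(e)} .$$
Here $\Gamma$ is a connected multigraph with $\ell$ edges, $\phi$ is as in Lemma \ref{lem:tree}, and each $W^{(e)}$ has the law of $W$. We may assume that $\Gamma$ has no loops, since otherwise $I=0$. Let $Y_{gh}=\sum_e|W^{(e)}_{gh}|$. The row sums of $Y$ are at most $\ell b$. Lemma \ref{lem:tree} gives $E|I|\le\ell^\ell\sum_gE[L_g^\ell]$, which proves the second bound.

For the first bound, suppose that $\Gamma$ is a cycle. Then $I$ is the trace of a product of $\ell$ matrices. Bound two of them in Frobenius norm and the rest in spectral norm to get $E|I|\le2\tau^2b^{\ell-2}$.

If $\Gamma$ is not a cycle, fix a spanning tree. The number of leaves of $\Gamma$ plus the number of edges outside the tree is at least two. So we can choose distinct edges $e$ and $f$, each of which either ends in a leaf of $\Gamma$ or lies outside the tree. Removing them, together with their leaves if any, leaves a connected multigraph $\Gamma'$ with $\ell-2$ edges.

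If $e$ joins a vertex $i$ to a leaf, summing over the leaf replaces its factor by $z_e=s^{(e)}_{\phi(i)}$. Otherwise let $z_e$ be the factor itself, and note that $z_e^2\le v^{(e)}_{\phi(i)}$ for an endpoint $i$ of $e$. Define $z_f$ likewise. With $\phi$ now ranging over maps on the vertices of $\Gamma'$,
$$|I|\le\frac12\sum_\phi(z_e^2+z_f^2)\prod_{e'\in\Gamma'}Y_{\phi(e')} .$$
When the image of one vertex is fixed, the sum of the product over the remaining vertices is at most $(\ell b)^{\ell-2}$. To see this, sum along a spanning tree of $\Gamma'$ and bound the other factors by $\ell b$. Therefore
$$E|I|\le(\ell b)^{\ell-2}\max\{EQ,2ER\}\le2(\ell b)^{\ell-2}(\sigma^2+\tau^2).\qedhere$$
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:clt}(b)}
\begin{proof}
Both parts of F1 imply $D_p=o(\sigma)$. If $p=\infty$, put $\bar\xi_n=\xi_n$. Otherwise let $m_n=\max_{g\in\psi(n)}M_g$, and let $\bar\xi_n$ be $\xi_n1\{m_n|\xi_n|\le D_p\}$ minus its mean. Use bars for quantities computed from the $\bar\xi_n$. The matrices $\bar W$ and $W-\bar W$ are dissociated, $\max_g\bar L_g\le CD_p$, and $\bar L_g$ has $L^p$ norm at most $2BM_g$.

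For finite $p$ we have $E(\xi_n-\bar\xi_n)^2\le B^p(m_n/D_p)^{p-2}$ and $\sum_nm_n^{p-1}\le D_p^p$. By the Cauchy--Schwarz inequality,
$$E\sum_g\Big(\sum_{n:g\in\psi(n)}|\xi_n-\bar\xi_n|\Big)^2\le2\sum_nm_nE(\xi_n-\bar\xi_n)^2\le2B^pD_p^2=o(\sigma^2).$$
With \eqref{eq:mean}, this gives $E(S-\bar S)^2=o(\sigma^2)$, $\bar\sigma/\sigma\to1$ and $\bar\tau\le\tau+o(\sigma)$.

Fix $\ell\ge4$. Under F1(a), Lemma \ref{lem:cum} gives
$$\frac{|\kappa_\ell(\bar S)|}{\sigma^\ell}\le C\Big(\frac{D_p}{\sigma}\Big)^{\ell-4}\frac{D_p^2(\sigma^2+\tau^2)}{\sigma^4}\to0 .$$
Under F1(b), it gives $|\kappa_\ell(\bar S)|\le CD_p^{\ell-p}\sum_gE[\bar L_g^p]\le CD_p^\ell=o(\sigma^\ell)$. Theorem \ref{thm:janson} now applies to $\bar S/\sigma$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:conv}}
\begin{proof}
Normalize $\sigma=1$. Since $\sum_gv_g^2\le2R\max_gv_g$, we have $E(\sum_gv_g^2)^{1/2}\to0$, and \eqref{eq:R} gives $E|R-ER|\to0$. Hence $Q-EQ\pto0$. As $Q\ge0$ and $EQ$ is bounded, $E|Q-EQ|=2E(EQ-Q)_+\to0$.

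This has two consequences. First, there is a constant $c_0$ such that
\begin{equation}\label{eq:bdd}
P(Q>c_0)\to0 .
\end{equation}
Second, any sequence of nonnegative variables dominated by $Q+2R$ is uniformly integrable. It therefore suffices to prove $\rho\pto0$. We pass to subsequences freely.

\medskip\noindent\emph{Step 1: if $S\dto N(0,1)$, then $\max_gE[s_g^2]\to0$.}
Let $g$ attain the maximum. Let $W^-$ be $W$ with row and column $g$ set to zero, with row sums $s^-$ and total $S^-=S-s_g$. Choose $\pi\to0$ with $E[v_g]/\pi\to0$. Let $\eta$ be a vector of independent Bernoulli$(\pi)$ variables, independent of $W$, and put
$$Z_1=\pi^{-1}\sum_hW_{gh}\eta_h,\qquad Z_2=\tfrac12(\one-\eta)'W^-(\one-\eta).$$
Given $\eta$, these involve disjoint sets of units and so are independent. We have $E(Z_1-s_g)^2\le E[v_g]/\pi\to0$. Expanding $Z_2$ in the centered variables $\eta_h-\pi$ gives
$$E(Z_2-S^-)^2\le4\pi^2E(S^-)^2+\pi E\|s^-\|^2+\pi^2\tau^2=O(\pi).$$
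Fix a value of $\eta$ for each $N$ so that both mean squared errors tend to zero. Along a subsequence, $(s_g,S^-)$ then converges in law to a pair of independent variables whose sum is standard normal.

Cram\'er's theorem states that independent summands of a normal variable are normal or constant \citep[Section XV.8]{Feller}. By \eqref{eq:bdd} the limit of $s_g$ is bounded, so it is constant. Since $Es_g=0$ and $s_g^2$ is uniformly integrable, $E[s_g^2]\to0$. In the remaining steps we may thus assume $\max_gE[s_g^2]\to0$.

\medskip\noindent\emph{Step 2: $\max_g|s_g|\pto0$.}
Suppose instead that $P(\max_g|s_g|>\delta)\ge\delta$ for some $\delta>0$ along a subsequence. Let $\lambda_g$ be the probability that this event occurs and $g$ is the first index attaining the maximum. Then $\delta\le\sum_g\lambda_g\le1$ and $\max_g\lambda_g\to0$.

Fix an integer $J>16c_0/\delta^2$. Assign the units independently and uniformly to blocks $A_1,\dots,A_J$, independently of $W$. For $g\in A_j$ put $\hat s_g=J\sum_{h\in A_j}W_{gh}$. Given $W$ and the block of $g$, the difference $\hat s_g-s_g$ is a sum of independent centered terms, with fourth moment at most $3J^4v_g^2$. Since $\sum_gv_g^2\pto0$, we get $\max_g|\hat s_g-s_g|\pto0$. Also $\sum_{g\in A_j}\lambda_g$ has mean at least $\delta/J$ and variance at most $\max_g\lambda_g$. We can therefore fix a nonrandom partition for each large $N$ such that
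$$\min_j\sum_{g\in A_j}\lambda_g\ge\frac{\delta}{2J}\qquad\text{and}\qquad P\Big(\max_g|\hat s_g-s_g|>\delta/4\Big)\to0 .$$
The events $\mathcal E_j=\{\max_{g\in A_j}|\hat s_g|>\delta/2\}$ involve disjoint sets of units, so they are mutually independent. Each has probability at least $\delta/(2J)-o(1)$. Hence, with probability at least $(\delta/(2J))^J-o(1)$, there are $J$ distinct units with $|s_g|>\delta/4$. In that case $Q>J\delta^2/16>c_0$, contradicting \eqref{eq:bdd}.

\medskip\noindent\emph{Step 3: the matrix $\Sigma=E[W^2]$ satisfies $\|\Sigma\|\to0$.}
Suppose instead that its largest eigenvalue $\lambda$ is at least $\delta>0$ along a subsequence. Let $a$ be a corresponding nonrandom unit eigenvector. The Cauchy--Schwarz inequality gives $\lambda|a_g|=|(\Sigma a)_g|\le(\lambda\Sigma_{gg})^{1/2}$, and $\Sigma_{gg}=E[v_g]$. So $a_*=\max_g|a_g|\to0$.

Consider the dissociated matrix $W^a_{gh}=(a_g+a_h)W_{gh}$. Its total is $a's$, and its row sums are $a_gs_g+(Wa)_g$. We have $|(Wa)_g|\le v_g^{1/2}$ and $\|W^a\|\le2a_*\|W\|$. With the obvious notation, it follows that
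$$E[\rho_a^2]\to0,\qquad\tau_a\le2a_*\tau\to0,\qquad\sigma_a^2=E\|Wa\|^2+o(1)=\lambda+o(1),$$
where the last statement uses \eqref{eq:mean}. Proposition \ref{prop:clt}(a) gives $a's/\sqrt\lambda\dto N(0,1)$. Since $(a's)^2\le Q$, this contradicts \eqref{eq:bdd}.

\medskip\noindent\emph{Step 4: $\|W\|\pto0$.}
Recall $Q_\pm$ from the proof of Proposition \ref{prop:var}. By Step 2, $\sum_gs_g^4\pto0$, so the first inequality in \eqref{eq:diag} gives $Q_\pm=\|s\pm W\epsilon\|^2+o_P(1)$. Put $c_1=\sqrt{c_0}+1$. By \eqref{eq:bdd}, with probability tending to one,
\begin{equation}\label{eq:close}
\big|\sqrt{Q_\pm}-\|W\epsilon\|\big|\le c_1\qquad\text{for both signs.}
\end{equation}
The variable $E[\|W\epsilon\|^2\,|\,\epsilon]=\epsilon'\Sigma\epsilon$ has mean $2\tau^2$. Its variance is at most $2\tr\Sigma^2\le4\tau^2\|\Sigma\|$, which tends to zero by Step 3. By Markov's inequality and \eqref{eq:close}, there is a constant $c_2$ such that $P(\sqrt{Q_-}\le c_2\,|\,\epsilon)\ge1/3$ with probability tending to one. Conditional independence now gives
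$$\tfrac13P\big(\sqrt{Q_+}>c_2+2c_1\big)\le P\big(\sqrt{Q_+}>c_2+2c_1,\ \sqrt{Q_-}\le c_2\big)+o(1).$$
The right side tends to zero by \eqref{eq:close}. Therefore $P(\|W\epsilon\|>c_3)\to0$, where $c_3=c_2+3c_1$.

Fix $\delta>0$. On the event $\|W\|>\delta$, let $z$ be a unit eigenvector of $W$ for an eigenvalue of largest modulus. Then $\|W\epsilon\|\ge\delta|z'\epsilon|$ and $|z_g|\le v_g^{1/2}/\delta$. The Berry--Esseen inequality, applied to $z'\epsilon$ given $W$, shows that on this event
$$P\big(\|W\epsilon\|>c_3\,\big|\,W\big)\ge2\big(1-\Phi(c_3/\delta)\big)-C\max_gv_g^{1/2}/\delta,$$
where $\Phi$ is the standard normal distribution function. Taking expectations gives $P(\|W\|>\delta)\to0$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:lin}}
\begin{proof}
For any scalar array $z=(z_n)$, form $Q(z)$ and $R(z)$ as we did for $\xi$, and put $\|z\|_*^2=Q(z)+R(z)$. This defines a Euclidean seminorm, with
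\begin{gather}
\|z\|_*^2\le\tfrac32\sum_g\Big(\sum_{n:g\in\psi(n)}|z_n|\Big)^2,\label{eq:semi1}\\
|(Q-R)(z+w)-(Q-R)(z)|\le\|w\|_*\big(2\|z\|_*+\|w\|_*\big).\label{eq:semi2}
\end{gather}
Let $\omega^2=\sum_{j=1}^KE\|(x_{nj}u_n)_n\|_*^2$ and $\Delta=\omega D_2/N$. By \eqref{eq:mean} and \eqref{eq:semi1},
$$\tr\Omega\le\omega^2\le CD_2^2,\qquad\sigma+\tau\le CD_2,\qquad E\|(x_{ni}x_{nj})_n\|_*^2\le CD_2^2,$$
and each entry of $N\hat H$ has variance at most $CD_2^2$. We claim that
\begin{equation}\label{eq:claim}
D_2/N\to0\qquad\text{and}\qquad\Delta(\sigma+\tau)=o(\sigma^2).
\end{equation}
Note that $D_2^2\le2\MH N$, since $\sum_gM_g=2N$.

Under F1 we have $D_2^2/N\le2D_p=o(\sigma)$. As $\sigma\le CD_2$, this gives $D_2/N\to0$. It also gives $\Delta\le CD_p$, which proves \eqref{eq:claim} under F1(a). Under F1(b), H\"older's inequality gives $D_2^3\le2ND_4^2$, and so
$$\Delta(\sigma+\tau)\le CD_2^3/N\le CD_4^2\le CD_p^2=o(\sigma^2).$$
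Under F2 we have $D_2^2/N^2\le2\MH/N\to0$, $\tau^2\le CN=O(\sigma^2)$ and $\omega^2\le\tr\Omega+CN$. Thus $\Delta^2\le2(\MH/N)(\tr\Omega+CN)=o(\sigma^2)$. This proves \eqref{eq:claim}, and in particular $\Delta=o(\sigma)$.

Put $a=H^{-1}e_k$ and $\hat a=\hat H^{-1}e_k$. With probability tending to one $\hat H$ is invertible, and we have $\hat a-a=O_P(D_2/N)$ and $\hat\beta-\beta=O_P(\omega/N)$. Hence
$$N(\hat\beta_k-\beta_k)-S=(\hat a-a)'\sum_n\x_nu_n=O_P(\Delta)=o_P(\sigma).$$
The estimated scores $\hat\xi_n=\hat a'\x_n\hat u_n$ satisfy $N^2\hat V_{kk}=(Q-R)(\hat\xi)$ and
$$\hat\xi_n-\xi_n=(\hat a-a)'\x_nu_n-\hat a'\x_n\x_n'(\hat\beta-\beta).$$
The triangle inequality gives $\|\hat\xi-\xi\|_*=O_P(\Delta)$. Since $\|\xi\|_*=O_P(\sigma+\tau)$, the second assertion follows from \eqref{eq:semi2} and \eqref{eq:claim}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
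\begin{proof}
By Proposition \ref{prop:lin}, we may replace the two quantities in \eqref{eq:valid} by $S/\sigma$ and $\tilde\sigma^2/\sigma^2$. Part (A) then follows from Propositions \ref{prop:clt}(b) and \ref{prop:var}.

Under F2 we have $\tau=O(\sigma)$, so (i) implies (ii) and (iii) by Propositions \ref{prop:clt}(a) and \ref{prop:var}. For the converse implications, note that for any $t>0$,
$$\max_gv_g\le\bar m\Big(\MH t^2+\sum_n\xi_n^21\{|\xi_n|>t\}\Big).$$
The $\xi_n^2$ are uniformly integrable and $\MH=o(N)$. Letting $N$ and then $t$ tend to infinity gives $E[\max_gv_g]=o(N)=o(\sigma^2)$. Proposition \ref{prop:conv} now shows that each of (ii) and (iii) implies (i). The statement about $T_k$ follows from Slutsky's theorem.

In the corollary, $D_p\le CG^{1+1/p}$ and $\tau\le C\sqrt N\le CG$. So each of its two conditions implies F1(a).
\end{proof}

\subsection{Proofs of the Results in Section 4}

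When $\x_n=1$ we have $\hat u_n-u_n=-S/N$, so \eqref{eq:semi1} gives
\begin{equation}\label{eq:int}
\|\hat u-u\|_*\le2|S|D_2/N .
\end{equation}

\noindent{\bf Proof of Proposition \ref{prop:sharp1}}
\begin{proof}
Discard the units with $M_g=0$. For $p<\infty$ put $\pi_g=\frac12(M_g/D_p)^p$. For $p=\infty$ put $\pi_g=\frac12$ for one unit of maximal degree and $\pi_g=0$ for the others. In both cases $\sum_g\pi_g=\frac12$. Let the $\zeta_g$ be independent, equal to a sign with probability $\pi_g$ and to zero otherwise. Set $\alpha_g=D_p\zeta_g/M_g$ and $u_n=\sum_{g\in\psi(n)}\alpha_g$.

Each $\alpha_g$ has $L^p$ norm at most one, so both assumptions hold. We have $S=D_p\sum_g\zeta_g$, so $\sigma^2=D_p^2/2$. Also $\tau^2\le\sum_gM_g^2E[\alpha_g^2]=\sigma^2$.

With probability at least $\sum_g\pi_g(1-\sum_h\pi_h)=1/4$, exactly one $\zeta_g$ is nonzero. On this event all the nonzero errors share a unit and have the same sign. Hence $\tilde\sigma^2=S^2=D_p^2$ and $\|u\|_*^2\le3D_p^2$. Since $D_2/N\to0$, \eqref{eq:semi2} and \eqref{eq:int} give $N^2\hat V=D_p^2(1+o(1))$ uniformly on this event. So $|T|=1+o(1)$ there.
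\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:sharp2}}
\begin{proof}
Let $J\to\infty$. Take the disjoint union of $J$ stars with $M$ edges and $J^2$ complete bipartite graphs with $M$ units on each side. On each star, let all the errors equal one common sign. On each bipartite graph, let the error on the edge from left unit $g$ to right unit $h$ be $\alpha_gw_h$. Here the $\alpha_g$ are signs, and the nonrandom $w_h=\pm1$ sum to zero. All the signs are independent.

The bipartite graphs contribute nothing to $S$. Thus $\sigma^2=JM^2$ and $\tau^2=N=J^2M^2+JM$, which gives the first two assertions.

Each star contributes $M^2$ to $\tilde\sigma^2$. The $j$th bipartite graph contributes $M^2(Z_j^2-1)$, where $Z_j$ is $M^{-1/2}$ times the sum of its $M$ signs. Therefore
$$\frac{\tilde\sigma^2}{\sigma^2}=1+\frac1J\sum_{j=1}^{J^2}(Z_j^2-1).$$
The summands are independent and centered, with variance $2(1-1/M)\in[1,2]$ and uniformly bounded fourth moments. By Lyapunov's theorem, $P(\tilde\sigma^2/\sigma^2<-1)$ is bounded away from zero for large $J$.

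Finally, $D_2/N=O(J^{-1}M^{-1/2})$ and $\|u\|_*=O_P(JM)$. By \eqref{eq:semi2} and \eqref{eq:int}, $N^2\hat V-\tilde\sigma^2=O_P(\sigma\sqrt M)=o_P(\sigma^2)$, which completes the proof.
\end{proof}

\end{document}
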